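\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{res}[thm]{Result}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{note}[thm]{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{Middle Betti numbers of real hypersurfaces\\ and real double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harnack determined the largest number of components of a real plane curve of
given degree. For the individual Betti numbers of real hypersurfaces of higher
dimension, even the leading term in the degree is unknown. We improve the known
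lower bounds for the middle Betti numbers. We construct non-singular threefolds
of degree $d$ in $\R P^4$ with first Betti number $(\frac{10}{21}+o(1))d^4$; the
previous constant was $\frac{15}{32}$ and the Smith--Thom bound is $\frac12$. We
also obtain larger constants in $\R P^5$ and in $\R P^n$ for all large $n$. The
main step is a patchworking of double covers of projective spaces. It gives real
double solids with first Betti number $(\frac{47}{96}+o(1))d^3$, where the upper
bound is again $\frac12$.
\end{abstract}
\tableofcontents

\section{Introduction}
In 1876 Harnack (\cite{Har76}) proved that a non-singular real plane curve of
degree $d$ has at most $\frac{(d-1)(d-2)}{2}+1$ connected components, and that
this bound is attained. The corresponding question in higher dimension belongs
to the circle of Hilbert's 16th problem: how large can a given Betti number of
the real part $\R X$ of a non-singular real hypersurface $X\subset\C P^n$ of
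degree $d$ be? Throughout the paper, homology has coefficients in
$\mathbb{Z}/2\mathbb{Z}$.

The basic obstruction is the Smith--Thom inequality (see \cite{DK00}), which
bounds the total Betti number:
\begin{equation}\label{eq:smith}
b_*(\R X)\le b_*(X)=d^n+O(d^{n-1}).
\end{equation}
On the side of constructions, Itenberg and Viro (\cite{IV07}) used Viro's
patchworking (\cite{Vir84}) to produce hypersurfaces with
$b_i(\R X)\sim h^{i,n-1-i}(X)$ for all $i$. Hence (\ref{eq:smith}) is
asymptotically sharp. Patchworking with primitive triangulations cannot give
asymptotically larger Betti numbers (\cite{IV07}, \cite{RS23}). Other
constructions can. This was shown for surfaces by Itenberg, Bihan and Brugall\'e
(\cite{Ite97}, \cite{Bih03}, \cite{Bru06}), and for every index in every
dimension $n\ge3$ by Arnal (\cite{Arn22}).

\subsection{Asymptotic Betti numbers and generalities}
\begin{defn}
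We denote by $\zeta_{i,n}$ the limit, as $d\to\infty$, of
$d^{-n}\max b_i(\R X)$, the maximum being taken over non-singular real
hypersurfaces of degree $d$ in $\C P^n$. A sequence of such hypersurfaces is
\textit{asymptotically maximal} if $b_*(\R X)\sim d^n$.
\end{defn}
These limits exist by \cite{Bih03}. For surfaces, the results of Bihan and
Brugall\'e give $\frac34\le\zeta_{1,3}\le\frac56$. For the middle index and
$n\ge4$, the best lower bounds known to us come from applying Arnal's recursion
(\cite{Arn22}; formula (\ref{eq:arnal}) below) to their surfaces:
\[
\zeta_{1,4}\ge\frac{15}{32},\qquad \zeta_{2,5}\ge\frac{47}{80},\qquad
\zeta_{\lfloor (n-1)/2\rfloor,n}\ge(1+o(1))\sqrt{\frac{20}{3\pi n}} .
\]
In the other direction, (\ref{eq:smith}) and Poincar\'e duality give
$\zeta_{1,4}\le\frac12$, while (\ref{eq:smith}) and the Petrovsky--Oleinik
inequality give $\zeta_{2,5}\le\frac{31}{40}$.

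We improve the three lower bounds. We do not determine the exact values, which
remain open. Table \ref{tab:summary}, at the end of the paper, compares the old
and new estimates.

\subsection{Real double covers}
A real form $f$ of even degree $d$ in $n+1$ variables defines a real double
cover $Y=\{w^2=f\}$ of $\C P^n$, called a \textit{double solid} if $n=3$. If $f$
is non-singular, then (\ref{eq:smith}) also holds for $Y$. Thus a double solid
has $b_1(\R Y)\le(\frac12+o(1))d^3$. Its Hodge number $h^{2,1}$ is asymptotic
to $\frac{23}{48}d^3$.

\begin{res}[Theorem \ref{thm:solid}]
There exist non-singular real double solids $Y_d$, branched along surfaces of
even degree $d$, with $b_1(\R Y_d)=(\frac{47}{96}+o(1))d^3$.
\end{res}

As in \cite{IV07} and \cite{Arn22}, we slice the Newton simplex into parallel
layers. For a double cover, even and odd layers play different roles. An even
layer contributes two suspensions of a double cover of smaller dimension. An odd
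layer contributes two conic bundles $pq=F$, whose homology does not involve the
extreme degrees. Closed components of a double solid therefore come,
asymptotically, only from the even layers. There we place the plane curves of
Brugall\'e (\cite{Bru06}).

\subsection{Real hypersurfaces}
\begin{res}[Theorem \ref{thm:low}]
One has $\zeta_{1,4}\ge\frac{10}{21}$ and
$\zeta_{2,5}\ge\frac{6053}{10080}>\frac35$. Both bounds are realized by
asymptotically maximal sequences of hypersurfaces.
\end{res}

\begin{res}[Theorem \ref{thm:high}]
As $n\to\infty$, one has
\[
\zeta_{\lfloor (n-1)/2\rfloor,n}\ge(1+o(1))\sqrt{\frac{c}{\pi n}},
\qquad c=\frac{13230}{1913}=6.915\ldots
\]
\end{res}

To pass from double covers to hypersurfaces, we use Bihan's perturbation of a
double hypersurface (\cite{Bih03}). He applied it to $b_0$ in all dimensions and
to $b_1$ of surfaces; we keep track of all Betti numbers. Large dimensions are
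then reached by Arnal's recursion. Apart from classical facts, the only result
that we use without proof is Brugall\'e's theorem on even ovals.

\section{Preliminaries}
Inequalities and error terms between polynomials in $t$ are understood
coefficient by coefficient.

\subsection{Interior Betti numbers}
We count cycles together with dual cycles, in the spirit of the cycles and axes
of \cite{IV07} and \cite{Arn22}. Such a count survives gluing.

\begin{defn}
Let $M$ be a smooth $m$-manifold without boundary, not necessarily compact. We
denote by $\beta_i(M)$ the rank of the intersection pairing
$H_i(M)\times H_{m-i}(M)\to\mathbb{Z}/2\mathbb{Z}$, and we set
$\beta(M)=\sum_i\beta_i(M)t^i$.
\end{defn}
All our manifolds are open subsets of semi-algebraic ones, so these ranks are
finite. If $M$ is closed, then $\beta_i(M)=b_i(M)$.

\begin{lem}\label{lem:basic}
\begin{enumerate}[label=(\arabic*)]
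\item[]
\item If $U_1,\dots,U_r\subset M$ are open and disjoint, then
$\beta(M)\ge\sum_j\beta(U_j)$.
\item $\beta(M\times M')=\beta(M)\beta(M')$.
\item There is a relatively compact open set $U\subset M$ with
$\beta(U)=\beta(M)$.
\item If $M$ is closed and $A\subset M$ is a closed subpolyhedron, then
$\beta_i(M\setminus A)\ge b_i(M)-2b_*(A)$.
\end{enumerate}
\end{lem}
\begin{proof}
Open inclusions preserve intersection numbers, and cycles in different $U_j$ do
not meet. This gives (1). The K\"unneth formula gives (2). For (3), let $U$
contain finitely many cycles on which the ranks are attained. For (4), the image
of $H_i(M\setminus A)$ in $H_i(M)$ is the kernel of the map to
$H_i(M,M\setminus A)\cong H^{m-i}(A)$. So it has codimension at most $b_*(A)$,
and the same holds in degree $m-i$.
\end{proof}

\begin{note}
For a smooth map $F:N\to\R^c$, we denote by $Z(F)$ the manifold of those zeros
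of $F$ at which $F$ is a submersion.
\end{note}

The following elementary form of patchworking is sufficient for us.

\begin{lem}\label{lem:patch}
Let $F_\lambda:N\to\R^c$ be smooth maps and let
$\varphi_{1,\lambda},\dots,\varphi_{r,\lambda}$ be diffeomorphisms of $N$.
Assume that, as $\lambda\to\infty$,
\begin{enumerate}[label=(\roman*)]
\item for each compact $K\subset N$, the sets $\varphi_{j,\lambda}(K)$ are
eventually pairwise disjoint;
\item after multiplying its components by non-zero constants,
$F_\lambda\circ\varphi_{j,\lambda}$ converges to a smooth semi-algebraic map
$G_j$, in the $C^1$ topology on compact sets.
\end{enumerate}
Then $\beta(Z(F_\lambda))\ge\sum_j\beta(Z(G_j))$ for large $\lambda$. In
particular, $\beta(Z(G))$ does not decrease under small perturbations of $G$.
\end{lem}
\begin{proof}
Choose $U_j\subset Z(G_j)$ as in Lemma \ref{lem:basic}(3), and a tubular
neighborhood of $Z(G_j)$ over a compact neighborhood of $\overline U_j$. By the
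implicit function theorem, for large $\lambda$ each small normal disk contains
exactly one zero of $F_\lambda\circ\varphi_{j,\lambda}$. This zero is regular
and depends smoothly on the disk. So $U_j$ embeds as an open subset of
$Z(F_\lambda)\cap\varphi_{j,\lambda}(K)$, for a compact set $K$ independent of
$\lambda$. We conclude by (i) and Lemma \ref{lem:basic}(1).
\end{proof}

\subsection{Suspensions and joins}
In this subsection $M$ is a disjoint union of $\nu$ copies of $\R^m$, and
$F:M\to\R$ is a smooth semi-algebraic function with $0$ as a regular value. Set
\[
\tilde H_i(Z(F))=\ker\big(H_i(Z(F))\to H_i(M)\big).
\]
Let $\tilde\beta_i(F)$ be the rank of the intersection pairing of $Z(F)$ on
$\tilde H_i\times\tilde H_{m-1-i}$, and let
$\tilde\beta(F)=\sum_i\tilde\beta_i(F)t^i$. Then
\begin{equation}\label{eq:reduced}
\tilde\beta_i(F)\ge\beta_i(Z(F))-2\nu .
\end{equation}
Let $G:M'\to\R$ be a second function of the same kind. Statements close to (1)
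and (3) below appear in \cite{Arn22} in terms of linking numbers.

\begin{lem}\label{lem:join}
\begin{enumerate}[label=(\arabic*)]
\item[]
\item The hypersurface $\{F(x)+yG(z)=0\}\subset M\times M'\times\R^*$ has
$\beta\ge t\,\tilde\beta(F)\tilde\beta(G)$.
\item The hypersurface $\{F(x)+pq=0\}\subset M\times\R^2$ has
$\beta\ge t\,\tilde\beta(F)$.
\item The hypersurfaces $W^\pm=\{q^2=\pm F(x)\}\subset M\times\R$ satisfy
$\beta(W^+)+\beta(W^-)\ge(1+t)\tilde\beta(F)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The manifold
\[
X=\{vF(x)+uG(z)=0\}\subset M\times M'\times\R P^1_{[u:v]}
\]
is the blow-up of $M\times M'$ along $C=Z(F)\times Z(G)$. Its exceptional
divisor is $C\times\R P^1$, and the normal bundle of this divisor is non-trivial
on each $\R P^1$. Hence, for classes $\gamma,\gamma'$ of complementary degrees
in $C$,
\[
(\gamma\times[\R P^1])\cdot_X(\gamma'\times[\R P^1])=\gamma\cdot_C\gamma' .
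\]
The hypersurface of the statement is $X\setminus D$, where $D$ is the disjoint
union of $D_0=\{u=0\}\cong Z(F)\times M'$ and
$D_\infty=\{v=0\}\cong M\times Z(G)$. Take $\alpha\in\tilde H_*(Z(F))$ and
$\alpha'\in\tilde H_*(Z(G))$. The class $\alpha\times\alpha'\times[\R P^1]$ cuts
out $\alpha\times\alpha'$ on $D_0$ and on $D_\infty$, and this class vanishes in
both. By the exact sequence $H_k(X\setminus D)\to H_k(X)\to H_{k-1}(D)$, the
class $\alpha\times\alpha'\times[\R P^1]$ comes from $X\setminus D$. The
inequality follows.

(2) Take $M'=\R$ and $G(z)=z$ above. The hypersurface is now
$X\setminus D_\infty$. The same argument applies to the classes
$\alpha\times[0]\times[\R P^1]$, since $\alpha$ vanishes in $D_\infty\cong M$.

(3) Set $Z=Z(F)$, $M_\pm=\{\pm F\ge0\}$ and
$K^\pm_i=\ker(H_i(Z)\to H_i(M_\pm))$. The Mayer--Vietoris sequence gives
$\tilde H_i(Z)=K_i^+\oplus K_i^-$. Since $Z=\partial M_\pm$, each of $K^+$ and
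$K^-$ is isotropic. If $r_i$ is the rank of the pairing on
$K_i^+\times K^-_{m-1-i}$, we obtain $\tilde\beta_i(F)=r_i+r_{m-1-i}$.

The manifold $W^+$ is the double of $M_+$. For $\alpha$ in a basis of $K^+$,
double a chain bounded by $\alpha$ to get a cycle $\Sigma\alpha$ in $W^+$. For
classes $\gamma,\gamma'$ of $Z$, the intersection numbers in $W^+$ are
\[
\Sigma\alpha\cdot\gamma=\alpha\cdot_Z\gamma,\qquad \gamma\cdot\gamma'=0,
\]
the latter because $Z$ is two-sided. Pair the $i$-cycles coming from
$\Sigma K^+_{i-1}$ and $K^-_i$ with the $(m-i)$-cycles coming from $K^-_{m-i}$
and $\Sigma K^+_{m-1-i}$. The matrix is block triangular, so
$\beta_i(W^+)\ge r_{i-1}+r_{m-1-i}$. Exchanging the signs gives
$\beta_i(W^-)\ge r_{m-i}+r_i$. The sum of the two bounds is
$\tilde\beta_{i-1}(F)+\tilde\beta_i(F)$.
\end{proof}

\begin{lem}\label{lem:wall}
For all sufficiently small $\delta>0$:
\begin{enumerate}[label=(\arabic*)]
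\item the hypersurface $\{F+\delta(y+y^{-1})=0\}\subset M\times\R^*$ has
$\beta\ge(1+t)\tilde\beta(F)$;
\item the hypersurface
$\{w^2=y(F+\delta(y+y^{-1}))\}\subset M\times\R^*\times\R$ has
$\beta\ge2t\,\tilde\beta(F)$.
\end{enumerate}
\end{lem}
\begin{proof}
We treat the two open sets $\pm y>0$ separately. On each of them
$r=(y\mp1)/\sqrt{|y|}$ is a diffeomorphism onto $\R$, and
$y+y^{-1}=\pm(2+r^2)$.

(1) With $q=\sqrt\delta\,r$, the equation becomes $F\pm2\delta\pm q^2=0$. This
is a small perturbation of $F\pm q^2=0$, so Lemmas \ref{lem:patch} and
\ref{lem:join}(3) apply.

(2) Set $v=w/\sqrt{|y|}$. After division by $y$, the equation becomes
$F\pm2\delta\pm(\delta r^2-v^2)=0$ with $(r,v)\in\R^2$. A linear change of
$(r,v)$ turns it into $F\pm2\delta+pq=0$. By Lemmas \ref{lem:patch} and
\ref{lem:join}(2), each of the two open sets contributes $t\,\tilde\beta(F)$.
\end{proof}

\subsection{Realizable polynomials}
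Let $T^n\cong(\R^*)^n$ be the complement of the coordinate hyperplanes in
$\R P^n$. For a real form $f$ in $x_0,\dots,x_n$, we consider
$Z(f)\subset T^n$. If $f$ has even degree, we also consider
\[
W(f)=Z(f-w^2)\subset T^n\times\R ,
\]
computed in a chart $x_i=1$. Up to diffeomorphism over $T^n$, the manifold
$W(f)$ does not depend on the chart. It does not change when $f$ is multiplied
by a positive constant or by the square of a monomial.

\begin{defn}
Let $P\in\R[t]$ have non-negative coefficients. We write $P\in\cH_n$ if there
are forms $f_d$ of degree $d$ in $x_0,\dots,x_n$ with
\[
\beta(Z(f_d))\ge P\,d^n-o(d^n)\qquad(d\to\infty).
\]
We write $P\in\cD_n$ if the same holds for $W(f_d)$, with $d$ running through
the even integers.
\end{defn}
It is enough to check the condition for $\cH_n$ in even degrees, since we may
multiply by $x_0$. By a diagonal argument, $\cH_n$ and $\cD_n$ are closed under
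limits.

\begin{lem}\label{lem:closed}
Let $P=\sum p_it^i$ belong to $\cH_n$, respectively to $\cD_n$, and assume that
$P(1)=1$. Then there are non-singular real hypersurfaces of degree $d$ in
$\C P^n$, respectively non-singular real double covers of $\C P^n$ branched in
even degree $d$, whose real parts have $b_i=(p_i+o(1))d^n$ for all $i$.
\end{lem}
\begin{proof}
Perturb $f_d$ to a non-singular form. By Lemmas \ref{lem:patch} and
\ref{lem:basic}(1), the real part has $b_i\ge(p_i-o(1))d^n$. Since
$\sum p_i=1$, inequality (\ref{eq:smith}) gives the opposite bounds.
\end{proof}

\subsection{Forms with prescribed truncations}
\begin{note}
For a form $B(x_0,\dots,x_m)$ and $0\le k\le m$, set
\[
B_{\le k}=B(x_0,\dots,x_k,0,\dots,0),\qquad
B_{\ge k}=B(0,\dots,0,x_k,\dots,x_m).
\]
We regard them as forms in $k+1$ and $m-k+1$ variables respectively.
\end{note}

\begin{lem}\label{lem:faces}
Let $P_k\in\cH_k$ for $1\le k\le m$. There are forms $B$ in $x_0,\dots,x_m$, one
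of each degree $d$, such that $B_{\le0}=x_0^d$ and, for $1\le k\le m$, the form
$B_{\le k}$ is non-singular and
\[
\beta(Z(B_{\le k}))\ge P_k\,d^k-o(d^k).
\]
The same holds for even $d$, with $\cD_k$ and $W$ in place of $\cH_k$ and $Z$.
\end{lem}
\begin{proof}
For $d\ge2$, let $f_k(x_0,\dots,x_k)$ be the form of degree $d-2$ in a sequence
realizing $P_k$. Set $B=x_0^d+\sum_kC_kx_k^2f_k$ with $0<C_1\ll\dots\ll C_m$ and
$C_1$ large. Then $B_{\le k}/C_k$ is a small perturbation of $x_k^2f_k$, and
Lemma \ref{lem:patch} gives the inequalities. A further small generic
perturbation, followed by a positive rescaling, makes all $B_{\le k}$
non-singular and keeps the other properties. For $d<2$, take a generic form
with $B_{\le 0}=x_0^d$.
\end{proof}
Reversing the order of the variables, we can prescribe the truncations
$B_{\ge k}$ instead.

We will put two forms in the staircase position used in \cite{IV07} and
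\cite{Bih03}. For $\lambda>0$ and $0\le k\le m$, set
\[
C^\lambda(x)=C(x_0,\lambda x_1,\dots,\lambda^mx_m),\qquad
g_k(x)=(x_0,\dots,x_k,\lambda^{-1}x_{k+1},\dots,\lambda^{k-m}x_m).
\]
For any forms $B$ and $C$, as $\lambda\to\infty$,
\begin{equation}\label{eq:stair}
B\circ g_k\longrightarrow B_{\le k},\qquad
\lambda^{-k\deg C}\,C^\lambda\circ g_k\longrightarrow C_{\ge k}.
\end{equation}
In the chart $x_k=1$, the two limits depend on disjoint sets of variables. The
images of a compact subset of $T^m$ under $g_0,\dots,g_m$ are pairwise disjoint
for large $\lambda$, as one sees from the coordinate $x_m/x_0$.

\section{Real double covers of projective spaces}
\subsection{Main results}
\begin{thm}[Double solids]\label{thm:solid}
The polynomial
\[
Q_3=\tfrac1{96}(1+47t+47t^2+t^3)
\]
belongs to $\cD_3$. In particular, there are non-singular real double solids
$Y_d$, branched in even degree $d$, with $b_0(\R Y_d)\sim\frac1{96}d^3$ and
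$b_1(\R Y_d)\sim\frac{47}{96}d^3$.
\end{thm}

The theorem is proved in Section \ref{subsec:finalD}, using the following
recursion.

\begin{prop}\label{prop:layers}
Let $n\ge2$, and let $P_k\in\cH_k$ and $Q_k\in\cD_k$ for $1\le k\le n-1$. Then
\begin{equation}\label{eq:layers}
\frac1n\Big(\frac{1+t}{2}\,Q_{n-1}+t\,P_{n-1}
+t\sum_{k=1}^{n-2}Q_kP_{n-1-k}\Big)\in\cD_n .
\end{equation}
\end{prop}

\subsection{Dimension 1 and 2}
An oval of a real plane curve of even degree is \textit{even} if it lies inside
an even number of other ovals, and \textit{odd} otherwise. For a non-singular
curve of degree $2k$, let $p$ and $p'$ be the numbers of even and odd ovals.
Petrovsky's inequality (\cite{Pet38}) states that $p-p'\le\frac32k(k-1)+1$.

\begin{thm}[{Brugall\'e, \cite[Theorem 1.1]{Bru06}}]\label{thm:brugalle}
There is a sequence of non-singular real plane curves of degree $2k$, one for
each $k$, with $p/k^2\to\frac74$.
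\end{thm}

\begin{lem}\label{lem:base}
The polynomials
\[
P_1=1,\qquad P_2=\tfrac12(1+t),\qquad Q_1=\tfrac12(1+t),\qquad
Q_2=\tfrac1{16}(1+14t+t^2)
\]
belong to $\cH_1$, $\cH_2$, $\cD_1$ and $\cD_2$ respectively.
\end{lem}
\begin{proof}
For $P_1$ and $Q_1$, take a binary form $f$ with $d$ simple roots in $T^1$. For
even $d$, the manifold $W(f)$ contains at least $d/2-2$ circles. For $P_2$, take
Harnack's curves and apply Lemma \ref{lem:basic}(4).

For $Q_2$, let $f$ define a curve of degree $d=2k$ from Theorem
\ref{thm:brugalle}, transverse to the coordinate lines. Choose the sign so that
$f>0$ outside all ovals. By Petrovsky's inequality, $p'\ge(\frac14-o(1))k^2$.
The region $\{f\ge0\}\subset\R P^2$ has Euler characteristic $1-p+p'$. It has
$p'+1$ components, each with non-empty boundary. So the real part of the double
plane $w^2=f$ is a closed surface with $b_0=b_2=p'+1$ and $\chi=2(1-p+p')$,
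whence $b_1=2p$. The manifold $W(f)$ is obtained from it by removing a graph
with $O(d)$ vertices and edges. We conclude by Lemma \ref{lem:basic}(4).
\end{proof}

\subsection{Constructions via patchworking}
\begin{proof}[Proof of Proposition \ref{prop:layers}]
Set $m=n-1$ and use homogeneous coordinates $x_0,\dots,x_m,y$. Fix an even
degree $d$.

\medskip\noindent\textbf{The layers.}
By Lemma \ref{lem:faces}, choose forms $B_j(x_0,\dots,x_m)$ of degree $d-j$, for
$0\le j\le d$, as follows.
\begin{itemize}
\item For even $j$, set $B_{j,k}=(B_j)_{\le k}$. We require
$B_{j,0}=x_0^{d-j}$ and, for $k\ge1$,
\[
\beta(W(B_{j,k}))\ge Q_k\,(d-j)^k-o(d^k).
\]
\item For odd $j$, set $B_{j,k}=(B_j)_{\ge k}$. We require $B_{j,m}=x_m^{d-j}$
and, for $k\le m-1$,
\[
\beta(Z(B_{j,k}))\ge P_{m-k}\,(d-j)^{m-k}-o(d^{m-k}).
\]
\end{itemize}
These truncations are non-singular, and the error terms are uniform in $j$. By
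(\ref{eq:reduced}), the same bounds hold for $\tilde\beta(B_{j,k}-w^2)$ and
$\tilde\beta(B_{j,k})$ respectively.

Fix $\delta>0$, depending on $d$, so small that Lemma \ref{lem:wall} applies to
the functions $B_j-w^2$ in the chart $x_m=1$ for even $j$, and to the functions
$B_j$ in the chart $x_0=1$ for odd $j$.

\medskip\noindent\textbf{The form.}
Set
\[
f_\lambda=\sum_{j\text{ even}}c_jy^jB_j+\sum_{j\text{ odd}}c_jy^jB_j^\lambda ,
\]
where the positive numbers $c_j$ are defined by $c_0=c_1=1$ and, for $0<j<d$,
\[
\frac{c_{j-1}c_{j+1}}{c_j^2}=
\begin{cases}
\delta^2\lambda^{-2m(d-j)}&\text{if $j$ is even,}\\
\delta^2&\text{if $j$ is odd.}
\end{cases}
\]
Fix $k\in\{0,\dots,m\}$. By (\ref{eq:stair}), as $\lambda\to\infty$,
\[
f_\lambda(g_k(x),y)=\sum_jc_{j,k}\,y^j\big(B_{j,k}(x)+o(1)\big),
\]
where $c_{j,k}=c_j$ for even $j$ and $c_{j,k}=c_j\lambda^{k(d-j)}$ for odd $j$.
Set $s_{j,k}=c_{j,k}/c_{j+1,k}$. For $0<j<d$ we get
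\begin{equation}\label{eq:ratios}
\frac{s_{j-1,k}}{s_{j,k}}=
\begin{cases}
\delta^2\lambda^{-2(m-k)(d-j)}&\text{if $j$ is even,}\\
\delta^2\lambda^{-2k(d-j)}&\text{if $j$ is odd.}
\end{cases}
\end{equation}
If we replace $y$ by $sy$, the weight $c_{i+1,k}s^{i+1}$ of the $(i+1)$-st term
divided by that of the $i$-th term is $s/s_{i,k}$.

\medskip\noindent\textbf{The limits.}
We now list limits of $f_\lambda(g_k(x),sy)$ up to positive constants. Such
constants are absorbed by rescaling $w$.
\begin{enumerate}[label=(\alph*)]
\item Let $0<k<m$ and $0\le j<d$, and take $s=s_{j,k}$. All the ratios
(\ref{eq:ratios}) tend to $0$, so the limit is
\[
y^j(B_{j,k}+yB_{j+1,k}).
\]
Let $e$ be the even and $e'$ the odd element of $\{j,j+1\}$. After division by
the square $y^e$, the double cover has equation
$(B_{e,k}-w^2)+y^{\pm1}B_{e',k}=0$. In the chart $x_k=1$, Lemma
\ref{lem:join}(1) applies with $M=T^k\times\R$ and $M'=T^{m-k}$. It gives
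\[
\beta\ge t\,Q_kP_{m-k}\,(d-j)^m-o(d^m).
\]
\item Let $k=m$, let $j$ be even with $0<j<d$, and take $s=\delta s_{j,m}$. The
ratio (\ref{eq:ratios}) equals $\delta^2$ at even indices and tends to $0$ at
odd indices. So only the terms $j-1,j,j+1$ survive. In the chart $x_m=1$ the
limit is
\[
y^j\big(B_j+\delta(y+y^{-1})\big).
\]
Since $y^j$ is a square, Lemma \ref{lem:wall}(1) applies to the double cover,
with $F=B_j-w^2$. It gives
\[
\beta\ge(1+t)\,Q_m\,(d-j)^m-o(d^m).
\]
\item Let $k=0$, let $j$ be odd, and take $s=\delta s_{j,0}$. Now the ratio
(\ref{eq:ratios}) equals $\delta^2$ at odd indices and tends to $0$ at even
indices. In the chart $x_0=1$ the limit is again
$y^j(B_j+\delta(y+y^{-1}))$. This time $y^j$ is $y$ times a square, so Lemma
\ref{lem:wall}(2) applies, with $F=B_j$. It gives
\[
\beta\ge2t\,P_m\,(d-j)^m-o(d^m).
\]
\end{enumerate}

\noindent\textbf{Conclusion.}
These rescalings satisfy condition (i) of Lemma \ref{lem:patch}. Two of them
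with different $k$ are separated by the coordinate $x_m/x_0$. Two of them with
the same $k$ are separated by $y/x_0$, since by (\ref{eq:ratios}) the quotient
of the corresponding values of $s$ tends to $0$ or $\infty$. Hence, for large
$\lambda$, the polynomial $\beta(W(f_\lambda))$ is at least the sum of all the
contributions above.

The sum of $(d-j)^m$ over all $j$ is $d^n/n+O(d^m)$, and the sum over the $j$ of
one parity is $d^n/(2n)+O(d^m)$. This gives (\ref{eq:layers}).
\end{proof}

Without the variable $w$, the same argument gives Arnal's recursion. We record
it with the error terms $o(d^k)$ that we need.

\begin{prop}[Arnal, \cite{Arn22}]\label{prop:arnal}
Let $n\ge2$ and $P_k\in\cH_k$ for $1\le k\le n-1$. Then
\begin{equation}\label{eq:arnal}
\frac1n\Big((1+t)P_{n-1}+t\sum_{k=1}^{n-2}P_kP_{n-1-k}\Big)\in\cH_n .
\end{equation}
\end{prop}
\begin{proof}
In the previous proof, choose the even layers so that
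$\beta(Z(B_{j,k}))\ge P_k(d-j)^k-o(d^k)$, and consider $Z(f_\lambda)$. By Lemma
\ref{lem:join}(1), each limit (a) contributes $tP_kP_{m-k}(d-j)^m-o(d^m)$. By
Lemma \ref{lem:wall}(1), each limit (b) or (c) contributes
$(1+t)P_m(d-j)^m-o(d^m)$.
\end{proof}

\subsection{Final construction}\label{subsec:finalD}
\begin{proof}[Proof of Theorem \ref{thm:solid}]
Apply Proposition \ref{prop:layers} with $n=3$ to the polynomials of Lemma
\ref{lem:base}. It shows that $\cD_3$ contains
\[
\frac13\Big(\frac{1+15t+15t^2+t^3}{32}+\frac{t+t^2}{2}+\frac{t+t^2}{2}\Big)=Q_3 .
\]
Since $Q_3(1)=1$, the second statement follows from Lemma \ref{lem:closed}.
\end{proof}

\section{Real hypersurfaces in projective spaces}
\subsection{Main results}
\begin{thm}[Threefolds and fourfolds]\label{thm:low}
The polynomials
\begin{align*}
P_4&=\tfrac1{42}(1+20t+20t^2+t^3),\\
P_5&=\tfrac1{20160}(79+3948t+12106t^2+3948t^3+79t^4)
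\end{align*}
belong to $\cH_4$ and $\cH_5$ respectively. In particular, there are
asymptotically maximal sequences of non-singular real hypersurfaces
$X_d\subset\C P^4$ and $X'_d\subset\C P^5$ of degree $d$ with
\[
b_1(\R X_d)\sim\tfrac{10}{21}\,d^4,\qquad
b_2(\R X'_d)\sim\tfrac{6053}{10080}\,d^5 .
\]
\end{thm}

\begin{thm}[Large dimension]\label{thm:high}
For each $n$, there is an asymptotically maximal sequence of non-singular real
hypersurfaces $X_d\subset\C P^n$ with
$b_{\lfloor(n-1)/2\rfloor}(\R X_d)=(\mu_n+o(1))d^n$, where
\[
\mu_n\sim\sqrt{\frac{13230}{1913\,\pi n}}\qquad(n\to\infty).
\]
\end{thm}

\subsection{Perturbations of double hypersurfaces}
The construction in the next proof is due to Bihan (\cite{Bih03}).

\begin{prop}\label{prop:double}
Let $n\ge2$, and let $P_k\in\cH_k$ and $Q_k\in\cD_k$ for $1\le k\le n-1$. Then
\begin{equation}\label{eq:double}
\frac{1}{2^n-2}\sum_{k=1}^{n-1}2^{n-k}P_kQ_{n-k}\in\cH_n .
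\end{equation}
\end{prop}
\begin{proof}
Set $S=\sum_{k=1}^{n-1}2^{-k}P_kQ_{n-k}$. We claim that
\[
R\in\cH_n\quad\Longrightarrow\quad S+2^{1-n}R\in\cH_n .
\]
Iterating from $R=0$ and passing to the limit then gives
$S/(1-2^{1-n})\in\cH_n$, which is (\ref{eq:double}).

Let $d=2e$. By Lemma \ref{lem:faces} with $m=n$, choose:
\begin{itemize}
\item a form $B$ of degree $e$ such that the manifolds $Z(B_{\le k})$, for
$k=1,\dots,n$, realize $P_1,\dots,P_{n-1},R$;
\item a form $C$ of degree $d$ with $C_{\ge n}=x_n^d$ such that $W(C_{\ge k})$
realizes $Q_{n-k}$ for $1\le k\le n-1$.
\end{itemize}
In the chart $x_0=1$, consider the codimension two manifold
\[
V_\lambda=Z(B,\;C^\lambda-w^2)\subset T^n\times\R .
\]
For $1\le k\le n$, substitute $(g_k(x),\lambda^{ke}w)$ for $(x,w)$. By
(\ref{eq:stair}), the two equations converge, up to constants, to $B_{\le k}$
and $C_{\ge k}-w^2$. In the chart $x_k=1$ we see that their zero set is
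$Z(B_{\le k})\times W(C_{\ge k})$. For $k=n$, the second factor consists of two
points. By Lemmas \ref{lem:patch} and \ref{lem:basic}(2), for large $\lambda$,
\[
\beta(V_\lambda)\ge\sum_{k=1}^{n-1}P_kQ_{n-k}\,e^kd^{n-k}+2R\,e^n-o(d^n)
=(S+2^{1-n}R)\,d^n-o(d^n).
\]
Fix such a $\lambda$. By Lemma \ref{lem:patch}, the same bound holds for
$Z(B-\varepsilon w,\;C^\lambda-w^2)$ if $\varepsilon>0$ is small. Eliminating
$w=B/\varepsilon$ identifies this manifold with
$Z(B^2-\varepsilon^2C^\lambda)\subset T^n$. The form
$B^2-\varepsilon^2C^\lambda$ has degree $d$, which proves the claim.
\end{proof}

\subsection{Threefolds and fourfolds}
\begin{proof}[Proof of Theorem \ref{thm:low}]
We write polynomials as lists of coefficients. We start from
$P_1,P_2,Q_1,Q_2$ of Lemma \ref{lem:base} and $Q_3$ of Theorem \ref{thm:solid}.
Proposition \ref{prop:double} with $n=3$ recovers the surfaces of Bihan and
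Brugall\'e:
\[
P_3=\tfrac16(4Q_2+2P_2Q_1)=\tfrac18(1,6,1)\in\cH_3 .
\]
With $n=4$, it shows that $\cH_4$ contains
\[
\tfrac1{14}(8Q_3+4P_2Q_2+2P_3Q_1)
=\frac1{14}\Big(\frac{(1,47,47,1)}{12}+\frac{(1,15,15,1)}{8}
+\frac{(1,7,7,1)}{8}\Big)=P_4 .
\]
Next, Proposition \ref{prop:layers} with $n=4$ gives
\[
Q_4=\tfrac14\Big(\tfrac{1+t}2Q_3+tP_3+tQ_1P_2+tQ_2\Big)
=\tfrac1{768}(1,132,502,132,1)\in\cD_4 .
\]
Finally, by Proposition \ref{prop:double} with $n=5$, the set $\cH_5$ contains
\[
\tfrac1{30}(16Q_4+8P_2Q_3+4P_3Q_2+2P_4Q_1).
\]
This polynomial is palindromic of degree $4$. Its first three coefficients are
\[
\frac1{30}\Big(\frac{(1,132,502)}{48}+\frac{(1,48,94)}{24}+\frac{(1,20,86)}{32}
+\frac{(1,21,40)}{42}\Big)=\frac{(79,3948,12106)}{20160},
\]
so it equals $P_5$. Since $P_4(1)=P_5(1)=1$, Lemma \ref{lem:closed} completes
the proof.
\end{proof}

\subsection{Large dimension}
The Gaussian limit of the recursion (\ref{eq:arnal}), with the formula for its
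variance, is due to Arnal (\cite{Arn22}). Our gain comes from the new initial
terms $P_4$ and $P_5$. For completeness we derive the limit, by the standard
perturbation of a simple pole (see \cite[Chapter IX]{FS09}).

\begin{proof}[Proof of Theorem \ref{thm:high}]
Take $P_1,\dots,P_5$ as above, and define $P_n\in\cH_n$ for $n\ge6$ by
(\ref{eq:arnal}). Each $P_n$ is palindromic of degree $n-1$, and $P_n(1)=1$. By
Lemma \ref{lem:closed}, we may take for $\mu_n$ the coefficient of
$t^{\lfloor(n-1)/2\rfloor}$ in $P_n$.

Set $a_n(\theta)=e^{-\mathrm{i}(n-1)\theta/2}P_n(e^{\mathrm{i}\theta})$. These
are even entire functions, with $a_n(0)=1$ and $|a_n|\le1$ on $\R$. For $n\ge6$,
\begin{equation}\label{eq:an}
n\,a_n=2\cos(\theta/2)\,a_{n-1}+\sum_{k=1}^{n-2}a_ka_{n-1-k}.
\end{equation}

\noindent\textbf{The variance.}
Let $v_n=-a_n''(0)$. From the explicit polynomials,
\[
v_1=0,\qquad v_2=v_3=\tfrac14,\qquad v_4=\tfrac{29}{84},\qquad
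v_5=\tfrac{533}{1260}.
\]
By (\ref{eq:an}), we have $nv_n=\frac12+2\sum_{k<n}v_k$ for $n\ge6$. Hence
$(n+1)v_{n+1}=(n+2)v_n$, and so
\[
v_n=(n+1)\sigma^2\quad(n\ge6),\qquad
\sigma^2=\frac{\frac12+2(v_1+\dots+v_5)}{42}=\frac{1913}{26460}.
\]

\noindent\textbf{Small $\theta$.}
The series $A(s)=\sum_{n\ge1}a_ns^n$ satisfies
\[
A'=1+2\cos(\theta/2)A+A^2+E(s,\theta),
\]
where $E$ is a polynomial in $s$, entire in $\theta$, with $E(s,0)=0$. Therefore
$A=-u'/u$, where $u$ solves
\[
u''-2\cos(\theta/2)\,u'+(1+E)\,u=0,\qquad u(0)=1,\quad u'(0)=0 .
\]
The function $u$ is entire in $(s,\theta)$ and equals $(1-s)e^s$ at $\theta=0$.
So, for complex $\theta$ near $0$, it has exactly one zero $r(\theta)$ in the
disk $|s|\le2$. This zero is simple, even and analytic in $\theta$, and
$r(0)=1$. The residue theorem gives
\[
a_n(\theta)=r(\theta)^{-n-1}+O(2^{-n}),
\]
uniformly near $\theta=0$. Comparing second derivatives at $0$ as $n\to\infty$,
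we find $\log r(\theta)=\frac12\sigma^2\theta^2+O(\theta^4)$.

\medskip\noindent\textbf{Other values of $\theta$.}
Fix a small $\theta_0>0$ and set $\gamma=\cos(\theta_0/2)<1$. Let $\bar a_n=1$
for $n\le5$, and define $\bar a_n$ for $n\ge6$ by (\ref{eq:an}) with $\gamma$ in
place of $\cos(\theta/2)$. Then $|a_n(\theta)|\le\bar a_n\le1$ for
$\theta_0\le|\theta|\le\pi$. On $[0,1)$, the series $\bar A=\sum\bar a_ns^n$
satisfies
\[
\bar A'=(1+\bar A)^2-2(1-\gamma)(\bar A-s-s^2-s^3-s^4).
\]
Thus $1/(1+\bar A)$ equals $1$ at $s=0$ and has derivative strictly greater than
$-1$ on $(0,1)$. Its limit at $s=1$ is therefore positive. So $\bar A$, and
hence $\bar A'$, is bounded on $[0,1)$. This means that
$\sum n\bar a_n<\infty$, and in particular $\bar a_n=o(1/n)$.

\medskip\noindent\textbf{Conclusion.}
Let $\kappa=\frac{n-1}2-\lfloor\frac{n-1}2\rfloor\in\{0,\frac12\}$. By Fourier
inversion and Laplace's method,
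\[
\mu_n=\frac1{2\pi}\int_{-\pi}^{\pi}a_n(\theta)\cos(\kappa\theta)\,d\theta
=\frac1{2\pi}\int_{-\theta_0}^{\theta_0}
\frac{\cos(\kappa\theta)}{r(\theta)^{n+1}}\,d\theta+o\Big(\frac1n\Big)
\sim\frac1{\sqrt{2\pi\sigma^2n}} .
\]
Since $1/(2\sigma^2)=13230/1913$, the theorem follows.
\end{proof}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|c|c|}
\hline
&Hodge number&From \cite{Arn22}&This paper&Upper bound\\
\hline
$b_1$, double solids&$\frac{23}{48}\approx0.479$&&
$\frac{47}{96}\approx0.490$&$\frac12$\\
\hline
$b_1$ in $\R P^4$&$\frac{11}{24}\approx0.458$&$\frac{15}{32}\approx0.469$&
$\frac{10}{21}\approx0.476$&$\frac12$\\
\hline
$b_2$ in $\R P^5$&$\frac{11}{20}=0.55$&$\frac{47}{80}=0.5875$&
$\frac{6053}{10080}\approx0.6005$&$\frac{31}{40}$\\
\hline
$c$, for $n\to\infty$&$6$&$\frac{20}{3}\approx6.667$&
$\frac{13230}{1913}\approx6.916$&\\
\hline
\end{tabular}
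\caption{Leading coefficients of the middle Betti numbers. In the last row the
coefficient is asymptotic to $\sqrt{c/(\pi n)}$.}
\label{tab:summary}
\end{table}

\end{document}
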